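\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newcommand{\cx}{\mathcal X}
\newcommand{\cg}{\mathcal G}
\newcommand{\ocg}{\mathring{\mathcal G}}
\newcommand{\cq}{\mathcal Q}
\newcommand{\cf}{\mathcal F}
\newcommand{\ct}{\mathcal T}
\newcommand{\cm}{\mathcal M}
\newcommand{\zz}{\mathbb Z}
\newcommand{\ls}{\lesssim}
\newcommand{\gs}{\gtrsim}
\newcommand{\Lip}{\mathrm{Lip}_b}
\newcommand{\A}{{A^s_{p,q}}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Sharp Comparison of Homogeneous and Inhomogeneous Besov and Triebel-Lizorkin Norms on Spaces of Homogeneous Type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

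\begin{abstract}
Yang and Zhou proved that, on an RD-space of dimension $n$ and for $p>n/(n+s)$, an inhomogeneous Besov or Triebel-Lizorkin norm is equivalent to the homogeneous norm plus the local Hardy norm. We give a necessary and sufficient condition for this equivalence, and for its analogue with $L^p$, on every doubling metric measure space. The result covers all $q\in(0,\infty]$ and all $p>n_0/(n_0+1+s)$, where $n_0\le n$ is the dimension at small scales; this bound cannot be lowered on any RD-space. The condition involves only the volumes of large balls. Its critical exponent is $n_\infty/(n_\infty+s)$, where $n_\infty$ is the dimension at infinity. We settle the critical case for all $q$, and find a transition at $q=p/2$ in the Triebel-Lizorkin scale. We also determine, endpoints included, when the spaces of test functions are independent of the regularity used to define them.
\end{abstract}

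\section{Introduction}\label{s1}

On $\mathbb R^n$, an inhomogeneous Besov or Triebel-Lizorkin norm of smoothness $s>n(1/p-1)_+$ is equivalent to the sum of the $L^p$ norm and the homogeneous norm; see \cite[Theorem 2.3.3]{t92}. Yang and Zhou \cite{yz} obtained a version of this fact on metric measure spaces. Our purpose is to find out exactly when their equivalence holds.

Let $(\cx,d)$ be a metric space and $\mu$ a Borel regular measure with $V_r(x)\equiv\mu(B(x,r))\in(0,\infty)$ for every open ball.

\begin{defn}\label{d1.1}
(i) $\cx$ is a \emph{space of homogeneous type} if there are $C,n>0$ such that $V_{\lambda r}(x)\le C\lambda^nV_r(x)$ for all $x\in\cx$, $r>0$ and $\lambda\ge1$.

(ii) It is an \emph{RD-space} if, in addition, there are $c,\kappa>0$ such that $V_{\lambda r}(x)\ge c\lambda^\kappa V_r(x)$ whenever $\lambda\ge1$ and $\lambda r<2\operatorname{diam}\cx$; see \cite[Proposition 2.1]{yz}.

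(iii) Its \emph{dimensions at small scales} and \emph{at infinity} are
$$n_0\equiv\limsup_{k\to\infty}\frac1k\log_2\sup_{x}\frac{V_1(x)}{V_{2^{-k}}(x)},\qquad
n_\infty\equiv\limsup_{j\to\infty}\frac1j\log_2\sup_{x}\frac{V_{2^j}(x)}{V_1(x)}.$$
\end{defn}

From now on $\cx$ is of homogeneous type, so $n_0,n_\infty\in[0,n]$. We allow atoms and finite total measure. Reverse doubling is assumed only in Theorem \ref{t1.4}.

Fix $x_1\in\cx$ and put $\varrho(x)\equiv1+d(x_1,x)$ and $W_\gamma(x)\equiv[V_{\varrho(x)}(x_1)]^{-1}\varrho(x)^{-\gamma}$. Up to equivalence of norms, the following are the spaces of test functions of \cite{hmy,yz}.

\begin{defn}\label{d1.2}
For $\beta\in(0,1]$ and $\gamma>0$, the space $\cg(\beta,\gamma)$ consists of all $\varphi$ such that $|\varphi|\le CW_\gamma$ and
$$|\varphi(x)-\varphi(y)|\le C[d(x,y)/\varrho(x)]^\beta W_\gamma(x)\quad\text{if }d(x,y)\le\varrho(x)/2.$$
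The least such $C$ is the norm of $\varphi$. For $\beta,\gamma\le\epsilon\le1$, let $\cg_0^\epsilon(\beta,\gamma)$ be the closure of $\cg(\epsilon,\epsilon)$ in $\cg(\beta,\gamma)$.
\end{defn}

Let $\Lip$ be the set of Lipschitz functions with bounded support, and $\cg_0(\beta,\gamma)$ its closure in $\cg(\beta,\gamma)$. The closures $\ocg_0^\epsilon(\beta,\gamma)$ and $\ocg_0(\beta,\gamma)$ are formed in the same way from functions of integral zero. On RD-spaces, \cite[Theorem 1.1]{yz} says that $\cg_0^\epsilon(\beta,\gamma)$ and $\ocg_0^\epsilon(\beta,\gamma)$ do not depend on $\epsilon\in(\max\{\beta,\gamma\},1)$. Our first, elementary, result removes reverse doubling and decides all the endpoints.

\begin{thm}\label{t1.1}
Let $\epsilon\in(0,1]$ and $\beta,\gamma\in(0,\epsilon]$. Each of the identities $\cg_0^\epsilon(\beta,\gamma)=\cg_0(\beta,\gamma)$ and $\ocg_0^\epsilon(\beta,\gamma)=\ocg_0(\beta,\gamma)$ holds if and only if both of the following hold:

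{\rm(i)} $\gamma<\epsilon$, or $\cx$ is bounded;

{\rm(ii)} $\beta<\epsilon$, or $\beta=1$, or every ball is a finite set.
\end{thm}

Outside this theorem and its proof, we fix arbitrary $\beta\in(0,1)$ and $\gamma>0$, and a \emph{distribution} is an element of $(\cg_0(\beta,\gamma))'$. By Theorem \ref{t1.1}, this covers all the inhomogeneous distribution spaces used in \cite{yz}.

We also fix nested Borel partitions $\cq_j$, $j\ge0$, of $\cx$ into \emph{cubes}, such that
$$B(z_R,c2^j)\subset R\subset B(z_R,C2^j)\quad\text{for }R\in\cq_j.$$
They exist by \cite[Theorem 2.2]{hk}, after repeating generations. Write $m_R(g)$ for the mean of $g$ on $R$, and $E_jg\equiv\sum_{R\in\cq_j}m_R(g)\chi_R$.

Let $\{S_k\}_{k\in\zz}$ be an approximation of the identity as in Definition \ref{d3.1}, and $D_k\equiv S_k-S_{k-1}$. The letter $A$ stands for $B$ or $F$. We put $Y\equiv\ell^q(L^p)$ if $A=B$, and $Y\equiv L^p(\ell^q)$ if $A=F$. For a distribution $f$, set
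$$\|f\|_\A\equiv\|E_0(|S_0f|)\|_p+\|\{2^{ks}D_kf\}_{k\ge1}\|_Y,\qquad J(f)\equiv\|\{2^{ks}D_kf\}_{k\in\zz}\|_Y,$$
and $\|f\|_{h^p}\equiv\|f\|_{F^0_{p,2}}$. These are the formulae of \cite{hmy,yz}, where $p>n/(n+1)$ is required. We use them for all $p$ and $q$, always with the given $\{S_k\}$. Finally, let $\|f\|_{L^p}\equiv\|\liminf_{k\to\infty}|S_kf|\|_p$. This is the usual quantity when $f$ is given by a function.

Theorem 1.2 of \cite{yz} states that $\|f\|_\A\sim\|f\|_{h^p}+J(f)$ on RD-spaces of infinite measure, provided that $s\in(0,1)$ and
\begin{equation}\label{1.1}
p>n/(n+s),\qquad\text{and also }q>n/(n+s)\text{ if }A=F.
\end{equation}
Whether $L^p$ can replace $h^p$ for $p<1$ was left open in \cite[Remark 1.1(ii)]{yz}. The theory was later freed from reverse doubling by Wang, Han, He and Yang \cite{whhy}. In that setting, Alvarado, Wang, Yang and Yuan \cite[Section 4]{awyy} characterized the inhomogeneous spaces and identified them with spaces of Haj\l asz type; see also \cite[Section 5]{kyz}. We therefore claim no novelty for the use of $L^p$, or for the removal of reverse doubling, within the range \eqref{1.1}. We know of no earlier result on general spaces outside this range, and of no necessary and sufficient condition. Our main result gives one.

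\begin{thm}\label{t1.2}
Let $s\in(0,1)$, $p\in(n_0/(n_0+1+s),\infty)$ and $q\in(0,\infty]$. The following are equivalent.

{\rm(a)} $\|f\|_\A\sim\|f\|_{h^p}+J(f)$ for all distributions $f$.

{\rm(b)} $\|f\|_\A\sim\|f\|_{L^p}+J(f)$ for all distributions $f$.

{\rm(c)} $\cx$ satisfies the volume condition
\begin{equation}\tag{V}\label{V}
\|\{2^{-js}E_jg\}_{j\ge0}\|_Y\le C\|E_0g\|_p\quad\text{for all measurable }g\ge0.
\end{equation}
Condition \eqref{V} holds if $p>n_\infty/(n_\infty+s)$ and fails if $p<n_\infty/(n_\infty+s)$. Each of {\rm(a)} and {\rm(b)} implies {\rm(c)} for every $p\in(0,\infty)$.
\end{thm}

Infinite values are allowed in (a) and (b), so these statements also characterize membership in $\A$. At the critical exponent, \eqref{V} is decided by the numbers
$$w_j(x)\equiv2^{-js}\left[\frac{V_{2^j}(x)}{V_1(x)}\right]^{1/p-1},\qquad j\ge0.$$

\begin{thm}\label{t1.3}
Let $s,p\in(0,1)$ and $q\in(0,\infty]$. Define $u$ by
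$$u=q\ \text{ if }A=B,\qquad \frac1u=\max\Big\{\frac1p,\ \frac1q-\frac1p\Big\}\ \text{ if }A=F.$$
Assume that $q\ge p$, or that $V_r(x)\sim V_r(y)$ uniformly in $x,y\in\cx$ and $r\ge1$. Then \eqref{V} holds if and only if $\sup_x\|\{w_j(x)\}_{j\ge0}\|_{\ell^u}<\infty$.
\end{thm}

The remaining case, $q<p$ on a space with non-uniform growth, is settled by the packing conditions of Proposition \ref{p2.1}. The lower bound on $p$ in Theorem \ref{t1.2} is optimal on each individual RD-space.

\begin{thm}\label{t1.4}
Let $\cx$ be an RD-space, $s\in(0,1)$ and $0<p<n_0/(n_0+1+s)$. There is an approximation of the identity with bounded support for which {\rm(a)} and {\rm(b)} fail for all $q$ and for both choices of $A$.
\end{thm}

\begin{rem}
(i) On RD-spaces, these theorems decide whether (a) and (b) hold for every approximation of the identity, with one exception. We do not settle the value $p=n_0/(n_0+1+s)$ when \eqref{V} holds there. This value is smaller than $n/(n+1)$, so it lies outside the range in which the spaces are defined in \cite{hmy,whhy,yz}. If $n_0\le n_\infty$, then \eqref{V} fails for $p\le n_0/(n_0+1+s)$, and (a), (b) and (c) are equivalent for all $p\in(0,\infty)$.

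(ii) On $\mathbb R\times\mathbb T^{m-1}$ we have $n=n_0=m$ and $n_\infty=1$. Thus (a) and (b) hold for all $q$ and all $p>\max\{\frac1{1+s},\frac m{m+1+s}\}$, whereas \eqref{1.1} requires $p>\frac m{m+s}$. On an unbounded Ahlfors $n$-regular space they hold exactly when $p>\frac n{n+s}$, or when $p=\frac n{n+s}$, $A=B$ and $q=\infty$.

(iii) The dependence on $u$ really occurs. Given $\alpha>0$, let $m_i=2$ for $i\le0$, and choose $m_i\in\{2,8\}$ for $i\ge1$ so that $m_1\cdots m_j\sim4^jj^{-\alpha}$. Let $\cx$ be the group of sequences in $\prod_{i\in\zz}\zz/m_i\zz$ that vanish for large $i$, with Haar measure and $d(x,y)=2^{\max\{i:\,x_i\ne y_i\}}$. This is an RD-space with $n_0=1$ and $n_\infty=2$. At $p=2/(2+s)$ we have $w_j\sim(1+j)^{-\alpha s/2}$, so (a) and (b) hold if and only if $\alpha s/2>1/u$.

(iv) The base $2$ plays no role. If $d$ is a quasi-metric, then some power $d^\eta$ is equivalent to a metric \cite{ms}. Working with that metric gives the same results for kernels of H\"older order $\eta$ and $s,\beta<\eta$, with $n_0+\eta+s$ in place of $n_0+1+s$.
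\end{rem}

Section \ref{s2} analyses \eqref{V} and proves Theorem \ref{t1.3}. Theorems \ref{t1.1}, \ref{t1.2} and \ref{t1.4} are proved in Sections \ref{s3}, \ref{s4} and \ref{s5}, respectively. We use no Calder\'on reproducing formula. Its place is taken by an absorption argument in a weighted $L^1$ space, in the spirit of Uchiyama \cite{u} and Rychkov \cite{r}, combined with the free choice of sampling points familiar from Plancherel-P\'olya inequalities \cite{hmy}.

We end with some conventions. The symbols $\ls$ and $\sim$ hide constants that depend only on $\cx$, the cubes, $\{S_k\}$ and the fixed exponents. We put $a\equiv\min\{p,q,1\}/2$, so that $\|\cdot\|_Y^a$ is subadditive. Let $\cm$ be the Hardy-Littlewood maximal operator and $\cm_ag\equiv[\cm(|g|^a)]^{1/a}$. Since $\cm$ is bounded on $L^t$ and on $L^t(\ell^r)$ for $1<t<\infty$ and $1<r\le\infty$ (see \cite{gly}), we have
\begin{equation}\label{1.2}
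\|\{\cm_ag_j\}_j\|_Y\ls\|\{g_j\}_j\|_Y.
\end{equation}

\section{Characterizations of the volume condition}\label{s2}

A cube is always considered together with its generation, and an inclusion of cubes means that the first is a descendant of the second or equal to it. In this section $Q$ denotes a cube of $\cq_0$, and $Q^j$ is its ancestor in $\cq_j$. We write
$$w_j(Q)\equiv2^{-js}[\mu(Q^j)/\mu(Q)]^{1/p-1},$$
so that $w_j(Q)\sim w_j(x)$ for $x\in Q$.

An \emph{admissible family} is a finite set $\cf\subset\cq_0$ with integers $h(Q)\ge0$, $Q\in\cf$, such that for each $j$ the cubes $Q^j$ with $h(Q)\ge j$ are distinct. In other words, the chains $\{Q^0,\dots,Q^{h(Q)}\}$ have no cube in common. A \emph{probability vector} is a family $b_Q\ge0$, $Q\in\cf$, with sum $1$.

\begin{prop}\label{p2.1}
Let $s,p\in(0,1)$ and $q\in(0,\infty]$.

{\rm(i)} If $A=B$, then \eqref{V} holds if and only if, for all admissible families and probability vectors,
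\begin{equation}\label{2.1}
\Big\|\Big\{\Big(\sum_{h(Q)\ge j}b_Qw_j(Q)^p\Big)^{1/p}\Big\}_{j\ge0}\Big\|_{\ell^q}\le C.
\end{equation}

{\rm(ii)} If $A=F$ and $q\ge p$, then \eqref{V} holds if and only if
\begin{equation}\label{2.2}
\sup_Q\sum_{j\ge0}w_j(Q)^p<\infty.
\end{equation}

{\rm(iii)} If $A=F$ and $q<p$, then \eqref{V} holds if and only if \eqref{2.2} holds and, for every cube $R$ and every admissible family with all $Q^{h(Q)}\subset R$,
\begin{equation}\label{2.3}
\sum_{Q\in\cf}\Lambda_Q^{p/(p-q)}\le C\mu(R),\quad\text{where }\Lambda_Q\equiv\sum_{j=0}^{h(Q)}w_j(Q)^q\mu(Q^j)^{1-q/p}.
\end{equation}
\end{prop}

The first lemma replaces sums by maxima in all cubes at once. Its first step uses the heavy path idea of \cite{st}.

\begin{lem}\label{l2.1}
Let $p\in(0,1)$, let $\cf\subset\cq_0$ be finite and let $\nu_Q>0$ for $Q\in\cf$. There are $c_Q>0$, $Q\in\cf$, such that
$$\sum_{Q\in\cf,\,Q\subset R}\nu_Q\le\max_{Q\in\cf,\,Q\subset R}c_Q$$
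for every cube $R$ containing a member of $\cf$, and
$$\sum_{Q\in\cf}c_Q^p\,\mu(Q)^{1-p}\le\frac4{1-p}\sum_{Q\in\cf}\nu_Q^p\,\mu(Q)^{1-p}.$$
\end{lem}

\begin{proof}
\emph{Step 1.} We first obtain the first inequality together with $\sum c_Q^p\le(1-p)^{-1}\sum\nu_Q^p$. Start with the clusters $\{Q\}$, each with mass $\nu_Q$ and leader $Q$. For $j=1,2,\dots$, merge two at a time the clusters that lie in a common cube of $\cq_j$. When clusters of masses $x\ge y$ are merged, the new cluster has mass $x+y$ and keeps the leader of the first. Let $c_Q$ be the mass of the last cluster led by $Q$.

Each nonempty set $\{Q\in\cf:Q\subset R\}$ occurs as a cluster, which gives the first inequality. Since $(x+y)^p\le x^p+py^p$, a merger lowers the sum of the $p$-th powers of the masses by at least $(1-p)c_Q^p$, where $Q$ is the leader that is dropped. Each $Q$ is either dropped once or leads a final cluster. Summing proves the claim.

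\emph{Step 2.} Let $\cf_i\equiv\{Q\in\cf:2^i\le\mu(Q)^{1-p}<2^{i+1}\}$. For $Q\in\cf_i$ and $l\le i$, take the least $j$ for which $Q^j$ contains a member of $\cf_l$, if there is one, and let $\pi_l(Q)$ be such a member. For $Q'\in\cf_l$, put $\nu'_{Q'}\equiv\sum_{\pi_l(Q)=Q'}\nu_Q$. As $p<1$,
$$\sum_l2^l\sum_{Q'\in\cf_l}(\nu'_{Q'})^p\le\sum_i\sum_{Q\in\cf_i}\nu_Q^p\sum_{l\le i}2^l\le2\sum_{Q\in\cf}\nu_Q^p\,\mu(Q)^{1-p}.$$
Given $R$, let $l$ be the least index for which $R$ contains a member of $\cf_l$. Then $\pi_l(Q)$ is defined and lies in $R$ for every $Q\in\cf$ with $Q\subset R$. Hence $\sum_{Q\subset R}\nu_Q\le\sum_{Q'\in\cf_l,\,Q'\subset R}\nu'_{Q'}$. It remains to apply Step 1 to $\nu'$ on each $\cf_l$ separately.
\end{proof}

\begin{lem}\label{l2.2}
For $p\in(0,1)$, condition \eqref{V} holds if and only if, for all admissible families and probability vectors,
\begin{equation}\label{2.4}
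\Big\|\Big\{\sum_{h(Q)\ge j}b_Q^{1/p}w_j(Q)\mu(Q^j)^{-1/p}\chi_{Q^j}\Big\}_{j\ge0}\Big\|_Y\le C.
\end{equation}
\end{lem}

\begin{proof}
If $b_Q=c_Q^p\mu(Q)^{1-p}$, then the coefficient of $\chi_{Q^j}$ in \eqref{2.4} is $2^{-js}c_Q/\mu(Q^j)$. So \eqref{V} for $g=\sum_Qc_Q\chi_Q/\mu(Q)$ gives \eqref{2.4}.

Conversely, by monotone convergence it suffices to prove \eqref{V} with $j$ restricted to $0\le j\le i$, and for $g$ such that the numbers $\nu_Q\equiv\int_Qg\,d\mu$ are finite and $\cf\equiv\{Q:\nu_Q>0\}$ is finite. Take $c_Q$ from Lemma \ref{l2.1} and list $\cf$ so that $c_Q$ is nonincreasing. Let $h(Q)$ be the largest $j\le i$ for which $Q$ is the first member of $\cf$ in $Q^j$. This family is admissible, and $E_jg\le\sum_{h(Q)\ge j}c_Q\chi_{Q^j}/\mu(Q^j)$ for $j\le i$. Now use \eqref{2.4} and homogeneity.
\end{proof}

\begin{lem}\label{l2.3}
Condition \eqref{V} holds if $p>n_\infty/(n_\infty+s)$, and fails if $p<n_\infty/(n_\infty+s)$.
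\end{lem}

\begin{proof}
In the first case there is $\sigma<s$ with $\|E_jg\|_p\ls2^{j\sigma}\|E_0g\|_p$. For $p\ge1$ we can take $\sigma=0$. For $p<1$ any $\sigma>n_\infty(1/p-1)$ works, because
$$\|E_jg\|_p^p\le\sum_Q\mu(Q^j)^{1-p}\Big(\int_Qg\,d\mu\Big)^p\le\sup_Q\Big[\frac{\mu(Q^j)}{\mu(Q)}\Big]^{1-p}\|E_0g\|_p^p.$$
The subadditivity of $\|\cdot\|_Y^a$ now gives \eqref{V}. In the second case $\sup_{j,Q}w_j(Q)=\infty$, so \eqref{2.4} fails for families with one member.
\end{proof}

We shall use twice the following consequence of the factor $2^{-js}$. If $\mu(Q^j)$ varies by at most a factor $2$ as $j$ ranges over a set $I$, then
\begin{equation}\label{2.5}
\sum_{j\in I}w_j(Q)^q\ls\max_{j\in I}w_j(Q)^q\qquad(q<\infty).
\end{equation}

\begin{proof}[Proof of Proposition \ref{p2.1}]
For each $j$, the cubes in \eqref{2.4} are disjoint. Hence, for $A=B$, \eqref{2.4} is the same as \eqref{2.1}. This proves (i).

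Let $A=F$. At each point, the nonzero terms of $\{2^{-js}\mu(Q^j)^{-1}\chi_{Q^j}\}_j$ decrease geometrically, so their $\ell^q$ and $\ell^p$ norms are comparable. Thus \eqref{2.4} for families with one member is equivalent to \eqref{2.2}. If $q\ge p$, then $\ell^p\subset\ell^q$, and the $p$-th power of the left side of \eqref{2.4} is at most $\sum_Qb_Q\sum_jw_j(Q)^p$. This proves (ii).

Now let $q<p$, $t\equiv p/q$ and $t'\equiv p/(p-q)$. Then \eqref{2.4} reads
$$\Big\|\sum_Qb_Q^{1/t}\sum_{j\le h(Q)}w_j(Q)^q\mu(Q^j)^{-1/t}\chi_{Q^j}\Big\|_t\le C.$$
By duality in $L^t$ and $\ell^t$, this holds for all probability vectors if and only if
\begin{equation}\label{2.6}
\sum_{Q\in\cf}\Big[\sum_{j\le h(Q)}w_j(Q)^q\mu(Q^j)^{1/t'}m_{Q^j}(v)\Big]^{t'}\ls\|v\|_{t'}^{t'}\quad\text{for all }0\le v\in L^{t'}.
\end{equation}
The choice $v=\chi_R$ gives \eqref{2.3}.

Conversely, assume \eqref{2.2} and \eqref{2.3}. Splitting $\cf$ among the cubes of generation $\max h$, we may suppose that all chains lie in one cube $R_0$. We use principal cubes, as in \cite{mw}. The cube $R_0$ is principal, and if $P$ is principal, so are the maximal cubes $R\subset P$ with $m_R(v)>2m_P(v)$. The latter cover at most half of $P$. Doob's inequality therefore gives
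\begin{equation}\label{2.7}
\sum_{P\ \mathrm{principal}}\mu(P)m_P(v)^{t'}\ls\int_{R_0}v^{t'}d\mu.
\end{equation}
Let $\pi(R)$ be the smallest principal cube containing $R$, so that $m_R(v)\le2m_{\pi(R)}(v)$. Put $P_Q\equiv\pi(Q^{h(Q)})$.

In the bracket in \eqref{2.6}, the terms with $\pi(Q^j)=P_Q$ add up to at most $2m_{P_Q}(v)\Lambda_Q$. Applying \eqref{2.3} to each subfamily $\{Q:P_Q=P\}$, we get
$$\sum_Q[m_{P_Q}(v)\Lambda_Q]^{t'}\ls\sum_{P\ \mathrm{principal}}\mu(P)m_P(v)^{t'}.$$

For the other terms, $\pi(Q^j)$ belongs to the set $\mathcal P_Q$ of principal cubes in the chain of $Q$. For each $P\in\mathcal P_Q$, group the indices $j$ with $\pi(Q^j)=P$ by the dyadic size of $\mu(Q^j)\le\mu(P)$, and use \eqref{2.5}. Together with H\"older's inequality, this bounds the sum of these terms by a constant times
\begin{align*}
&\sum_{P\in\mathcal P_Q}\Big[\max_{\pi(Q^j)=P}w_j(Q)^q\Big]\mu(P)^{1/t'}m_P(v)\\
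&\qquad\le\Big[\sum_jw_j(Q)^p\Big]^{1/t}\Big[\sum_{P\in\mathcal P_Q}\mu(P)m_P(v)^{t'}\Big]^{1/t'}.
\end{align*}
By admissibility, the sets $\mathcal P_Q$ are pairwise disjoint. So \eqref{2.6} follows from \eqref{2.2} and \eqref{2.7}, which proves (iii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.3}]
Let $A=B$. Families with one member in \eqref{2.1} show that the condition is necessary. It is sufficient for $q\ge p$ by the triangle inequality in $\ell^{q/p}$. It is sufficient under uniform growth because then $w_j(Q)\sim w_j(x_1)$ for all $Q$. For $A=F$ and $q\ge p$, use Proposition \ref{p2.1}(ii).

There remains the case $A=F$, $q<p$, with uniform growth. Fix $Q_0\in\cq_0$ and put $w_j\equiv w_j(Q_0)$, $v_j\equiv\mu(Q_0^j)$ and $r\equiv qt'$, so that $1/r=1/q-1/p$. We must show that \eqref{2.3} is equivalent to $\{w_j\}\in\ell^r$. For a family as in \eqref{2.3}, the number $N_j$ of members with $h(Q)\ge j$ is at most $C\mu(R)/v_j$.

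Given $R\in\cq_i$, list all $Q\subset R$ and define $h$ as in the proof of Lemma \ref{l2.2}. Then $N_j\sim\mu(R)/v_j$ for $j\le i$, and
$$\sum_Q\Lambda_Q^{t'}\gs\sum_{j\le i}N_jw_j^rv_j\sim\mu(R)\sum_{j\le i}w_j^r.$$
Thus \eqref{2.3} implies $\{w_j\}\in\ell^r$.

For the converse, list a family as in \eqref{2.3} so that $h$ is nonincreasing. Its $m$-th member has $h(Q)\ge j$ only if $m\le N_j$. Hence it satisfies $\Lambda_Q\ls\Phi(m/(C\mu(R)))$, where $\Phi(y)\equiv\sum_{v_j\le1/y}w_j^qv_j^{1/t'}$ is nonincreasing. Let $U_l$ be the maximum of $w_j^q$ over those $j$ with $2^l\le v_j<2^{l+1}$, and $U_l\equiv0$ if there are none. By \eqref{2.5} and Young's inequality,
$$\frac1{\mu(R)}\sum_Q\Lambda_Q^{t'}\ls\int_0^\infty\Phi^{t'}dy
\ls\sum_{m\in\zz}\Big[\sum_{l\le m}2^{(l-m)/t'}U_l\Big]^{t'}\ls\sum_lU_l^{t'}\le\sum_jw_j^r.$$
This proves Theorem \ref{t1.3}.
\end{proof}

\section{Density in spaces of test functions}\label{s3}

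Put $K_k^L(x,y)\equiv[V_{2^{-k}}(x)]^{-1}[1+2^kd(x,y)]^{-L}$. Doubling gives
\begin{equation}\label{3.1}
K_k^{L+n}(x,y)\ls K_k^L(y,x),\qquad\int_\cx K_k^L(x,y)\,d\mu(y)\ls1\quad\text{if }L>n.
\end{equation}
An upper bound containing $K_k$ means that the bound holds with $K_k^L$ for every $L$, with a constant depending on $L$.

\begin{defn}\label{d3.1}
An \emph{approximation of the identity} is a sequence of kernels $\{S_k\}_{k\in\zz}$ such that, whenever $\xi\equiv2^kd(x,x')\le1$ and $\zeta\equiv2^kd(y,y')\le1$,

(i) $|S_k(x,y)|\ls K_k(x,y)$;

(ii) $|S_k(x,y)-S_k(x',y')|\ls(\xi+\zeta)K_k(x,y)$;

(iii) $|S_k(x,y)-S_k(x',y)-S_k(x,y')+S_k(x',y')|\ls\xi\zeta K_k(x,y)$;

(iv) $\int S_k(x,y)\,d\mu(y)=1=\int S_k(y,x)\,d\mu(y)$.

\noindent It has \emph{bounded support} if $S_k(x,y)=0$ for $d(x,y)>C2^{-k}$.
\end{defn}

Those with bounded support are the approximations of order $1$ in \cite[Definition 3.1]{yz}. We need one standard example. Let $\{z_{k,i}\}_i$ be a maximal $2^{-k}$-separated set. Divide the functions $(2-2^kd(\cdot,z_{k,i}))_+$ by their sum to get a partition of unity $\{\phi_{k,i}\}_i$. It has bounded overlap, its Lipschitz constants are $\ls2^k$, and $\int\phi_{k,i}\,d\mu\sim V_{2^{-k}}(z_{k,i})$. Hence
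\begin{equation}\label{3.2}
P_k(x,y)\equiv\sum_i\frac{\phi_{k,i}(x)\phi_{k,i}(y)}{\int\phi_{k,i}\,d\mu}
\end{equation}
is an approximation of the identity with bounded support.

The next proof adapts the classical description of little H\"older spaces.

\begin{proof}[Proof of Theorem \ref{t1.1}]
Fix $\phi\in\Lip$ with integral $1$. The projection $\psi\mapsto\psi-(\int\psi\,d\mu)\phi$ is bounded on $\cg(\beta,\gamma)$ and preserves $\Lip$ and $\cg(\epsilon,\epsilon)$. Since $\Lip\subset\cg(\epsilon,\epsilon)$, each of the two identities is equivalent to the inclusion $\cg(\epsilon,\epsilon)\subset\cg_0(\beta,\gamma)$.

Let $\zeta_N\equiv\min\{1,(2-\varrho/N)_+\}$. If $d(x,y)\le\varrho(x)/2$, then $\varrho(y)\sim\varrho(x)$ and $|\zeta_N(x)-\zeta_N(y)|\le4d(x,y)/\varrho(x)$. Moreover, $1-\zeta_N$ vanishes at both points unless $\varrho(x)\ge2N/3$. Therefore
\begin{equation}\label{3.3}
\|(1-\zeta_N)\psi\|_{\cg(\beta,\gamma)}\ls N^{\gamma-\gamma'}\|\psi\|_{\cg(\beta,\gamma')}\quad\text{for }\gamma'>\gamma.
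\end{equation}

Assume (i) and (ii), and let $\psi\in\cg(\epsilon,\epsilon)$. By (i) and \eqref{3.3}, we may suppose that $\psi$ is $\epsilon$-H\"older with bounded support. If $\beta=1$ or all balls are finite, then $\psi\in\Lip$. Otherwise $\beta<\epsilon$. For $k\ge0$, the functions $P_k\psi$ belong to $\Lip$ and are supported in a fixed ball. By Definition \ref{d3.1}, $e_k\equiv P_k\psi-\psi$ satisfies $|e_k|\ls2^{-k\epsilon}$ and
$$|e_k(x)-e_k(y)|\ls\min\{d(x,y),2^{-k}\}^\epsilon\le2^{-k(\epsilon-\beta)}d(x,y)^\beta,$$
with constants depending on $\psi$. Hence $e_k\to0$ in $\cg(\beta,\gamma)$.

If (i) fails, take $\psi\equiv\sum_{j\ge0}2^{-j\epsilon}[V_{2^j}(x_1)]^{-1}\zeta_{2^j}$. Only the terms with $2^j>\varrho(x)/4$ contribute within distance $\varrho(x)/2$ of $x$. It follows that $\psi\in\cg(1,\epsilon)$ and $\psi\sim W_\epsilon$. But every element of $\cg_0(\beta,\epsilon)$ is $o(W_\epsilon)$ at infinity.

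If (ii) fails, then $\beta=\epsilon<1$ and some ball is infinite. Balls are totally bounded, so there are points $y_m\ne\xi$ of $\cx$ converging to a point $\xi$ of its completion. The function $\psi\equiv(1-d(\cdot,\xi)^\epsilon)_+$ belongs to $\cg(\epsilon,\epsilon)$, and
$$\lim_{l\to\infty}\frac{|\psi(y_m)-\psi(y_l)|}{d(y_m,y_l)^\epsilon}=1\quad\text{for large }m.$$
For elements of $\cg_0(\epsilon,\gamma)$, however, such quotients tend to $0$ with the distance, uniformly on bounded sets. This completes the proof.
\end{proof}

We return to the fixed $\beta\in(0,1)$ and $\gamma>0$. Put
$$M\equiv(4n+\gamma+3)/\min\{p,1\},\qquad\omega_z(x)\equiv[1+d(x,z)]^{-M}.$$
For $k\ge0$ and $z\in\cx$, let $\ct_k(z)$ be the set of all $\varphi$ such that
$$|\varphi|\le\omega_z,\qquad|\varphi(x)-\varphi(y)|\le2^kd(x,y)\omega_z(x)\quad\text{if }d(x,y)\le2^{-k}.$$

\begin{lem}\label{l3.1}
{\rm(i)} $\ct_k(z)\subset\cg_0(\beta,\gamma)$, and its elements have norm at most $C_z2^{k\beta}$.

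{\rm(ii)} For $k\in\zz$, the map $x\mapsto S_k(x,\cdot)$ is continuous from $\cx$ to $\cg_0(\beta,\gamma)$, and $\|S_k(x,\cdot)\|_{\cg(\beta,\gamma)}\le C_k\varrho(x)^{2n+\gamma+2}$.
\end{lem}

\begin{proof}
Let $L\equiv n+\gamma+2$, and let $\varphi$ satisfy the conditions defining $\ct_k$ with $\varrho^{-L}$ in place of $\omega_z$. For $d(x,y)\le\varrho(x)/2$ we have
$$|\varphi(x)-\varphi(y)|\ls\min\{1,2^kd(x,y)\}\varrho(x)^{-L}.$$
Since $\varrho^{1-L}\ls W_{\gamma+1}$, we get $\varphi\in\cg(1,\gamma+1)$ and $\|\varphi\|_{\cg(\beta,\gamma)}\ls1+2^{k\beta}$. By \eqref{3.3}, $\varphi\in\cg_0(\beta,\gamma)$. This proves (i). For (ii), apply the same observation to $S_k(x,\cdot)$ and to $S_k(x,\cdot)-S_k(x',\cdot)$, using $K_k^L(x,y)\le C_k\varrho(x)^{n+L}\varrho(y)^{-L}$.
\end{proof}

Thus $S_kf(x)\equiv\langle f,S_k(x,\cdot)\rangle$ is continuous for every distribution $f$. If $|v|\le\omega_z$, then $\int v(x)S_k(x,\cdot)\,d\mu(x)$ is a Bochner integral in $\cg_0(\beta,\gamma)$, so $f$ may be applied under the integral sign.

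\section{Sharp characterizations of $B^s_{p,q}(\cx)$ and $F^s_{p,q}(\cx)$}\label{s4}

Fix a distribution $f$. Put $\Delta_0\equiv S_0$ and $\Delta_k\equiv D_k$ for $k\ge1$, and define
$$N_k(z)\equiv\sup_{\varphi\in\ct_k(z)}|\langle f,\varphi\rangle|,\qquad Gf(z)\equiv N_0(z)/V_1(z).$$
We have $N_0(z)\le[1+d(z,z')]^MN_0(z')$ and $S_0(z,\cdot)\in C[V_1(z)]^{-1}\ct_0(z)$. Hence $N_0$ is continuous and
\begin{equation}\label{4.1}
E_0(Gf)\sim Gf,\qquad|S_0f|+E_0(|S_0f|)\ls Gf.
\end{equation}

The following estimate needs no assumption on $p$.

\begin{lem}\label{l4.1}
For each $\theta\in(\beta,1)$ there is $\delta\in(0,1)$, independent of $f$, such that for all $z\in\cx$,
$$N_0(z)\ls\sum_{k\ge0}2^{-k\theta}\int_\cx I_k\,\omega_z\,d\mu,\quad\text{where }I_k(x)\equiv\inf_{y\in B(x,\delta2^{-k})}|\Delta_kf(y)|.$$
\end{lem}

\begin{proof}
We drop $z$ from the notation; no constant below depends on it. The sum $\Sigma\equiv\sum_{k\ge0}2^{-k\theta}N_k$ is finite by Lemma \ref{l3.1}(i).

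Let $\varphi\in\ct_k$, $l\ge1$ and $m\equiv k+l$. For all $x,y\in\cx$,
\begin{align*}
|\varphi(x)-\varphi(y)|&\le2^{k+1}d(x,y)[1+d(x,y)]^M\omega(y)\\
&\le2^{1-l}[1+2^md(x,y)]^{M+1}\omega(y).
\end{align*}
Put $\widetilde\varphi(y)\equiv\int S_m(x,y)\varphi(x)\,d\mu(x)$. By Definition \ref{d3.1} and \eqref{3.1}, we have $|\widetilde\varphi-\varphi|\ls2^{-l}\omega$. For $d(y,y')\le2^{-m}$ we also have
\begin{align*}
|\widetilde\varphi(y)-\widetilde\varphi(y')|&=\Big|\int[S_m(x,y)-S_m(x,y')][\varphi(x)-\varphi(y)]\,d\mu(x)\Big|\\
&\ls2^{-l}2^md(y,y')\omega(y),
\end{align*}
and $\varphi$ satisfies the same bound. So $\varphi-\widetilde\varphi\in C2^{-l}\ct_m$, with $C$ independent of $k$ and $l$. Since $\langle f,\widetilde\varphi\rangle=\int\varphi\,S_mf\,d\mu$, it follows that
$$N_k\le\int|S_{k+l}f|\,\omega\,d\mu+C2^{-l}N_{k+l}.$$
Multiply by $2^{-k\theta}$ and sum. The last terms contribute at most $C2^{-l(1-\theta)}\Sigma$, which can be absorbed once $l$ is fixed large enough. As $S_m=\sum_{k=0}^m\Delta_k$, we obtain
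\begin{equation}\label{4.2}
\Sigma\le C_1\sum_{k\ge0}2^{-k\theta}\int|\Delta_kf|\,\omega\,d\mu.
\end{equation}

Next let $\varepsilon>0$, and fix a dense sequence in $\cx$. Let $y(x)$ be its first member in $B(x,\delta2^{-k})$ with $|\Delta_kf(y(x))|<I_k(x)+\varepsilon$. This choice is measurable. For a suitable measurable $v$ with $|v|=\omega$,
$$\int|\Delta_kf(x)-\Delta_kf(y(x))|\,\omega(x)\,d\mu(x)=\langle f,\psi\rangle,$$
where $\psi\equiv\int v(x)[\Delta_k(x,\cdot)-\Delta_k(y(x),\cdot)]\,d\mu(x)$. Parts (ii) and (iii) of Definition \ref{d3.1}, together with \eqref{3.1}, show that $\psi\in C_2\delta\,\ct_k$, with $C_2$ independent of $\delta$. Letting $\varepsilon\to0$, we get
$$\int|\Delta_kf|\,\omega\,d\mu\le\int I_k\,\omega\,d\mu+C_2\delta N_k.$$
Insert this in \eqref{4.2}, choose $\delta$ with $C_1C_2\delta\le1/2$, and absorb once more. Since $N_0\le\Sigma$, the lemma follows.
\end{proof}

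\begin{lem}\label{l4.2}
Let $p>n_0/(n_0+1+s)$ and $H(f)\equiv\sup_{k\ge1}2^{ks}\|D_kf\|_p$. Then
$$\|Gf\|_p\ls\min\big\{\|S_0f\|_p,\ \|E_0(|S_0f|)\|_p\big\}+H(f).$$
\end{lem}

\begin{proof}
Suppose first that $p\ge1$. By \eqref{3.1} and Schur's test, the kernel $\omega_z(x)/V_1(z)$ defines a bounded operator on $L^p$. Moreover $I_k\le|\Delta_kf|$, and $\int|S_0f|\,\omega_z\,d\mu\sim\int E_0(|S_0f|)\,\omega_z\,d\mu$. So the claim follows from Lemma \ref{l4.1}.

Now let $p<1$. The hypothesis says that $n_0(1/p-1)<1+s$. Choose $\theta\in(\beta,1)$ and $\sigma$ with $n_0(1/p-1)<\sigma<\theta+s$. For each $k$, cover $\cx$ by balls $B_i$ of radius $\delta2^{-k-1}$ with bounded overlap. Then $\sup_{B_i}I_k\le\inf_{B_i}|\Delta_kf|$, and hence
$$\Big(\int I_k\,\omega_z\,d\mu\Big)^p\le\sum_i\Big(\int_{B_i}I_k\,\omega_z\,d\mu\Big)^p\ls\int V_{2^{-k}}^{\,p-1}|\Delta_kf|^p\omega_z^p\,d\mu.$$
By doubling and the choice of $M$, we have $\int V_1(z)^{-p}\omega_z(y)^p\,d\mu(z)\ls V_1(y)^{1-p}$. Lemma \ref{l4.1} now gives
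\begin{align*}
\|Gf\|_p^p&\ls\sum_{k\ge0}2^{-k\theta p}\int\Big(\frac{V_1}{V_{2^{-k}}}\Big)^{1-p}|\Delta_kf|^p\,d\mu\\
&\ls\sum_{k\ge0}2^{k(\sigma-\theta)p}\|\Delta_kf\|_p^p\ls\|S_0f\|_p^p+H(f)^p.
\end{align*}
Finally, $\|S_0f\|_p\le\|E_0(|S_0f|)\|_p$ by Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.2}]
The assertion about $n_\infty$ is Lemma \ref{l2.3}. We prove the rest in three steps.

\emph{Step 1: high frequencies.} Let $J_+(f)\equiv\|\{2^{ks}D_kf\}_{k\ge1}\|_Y$. Since $s>0$,
$$\Big\|\sum_{k\ge1}|D_kf|\Big\|_p\ls H(f)\le J_+(f).$$
The sum on the left dominates the square function in $\|f\|_{h^p}$, and it also dominates $|S_mf-S_0f|$ for all $m\ge0$. By \eqref{4.1} and Lemma \ref{l4.2}, it follows that
\begin{equation}\label{4.3}
\|f\|_\A\sim\|f\|_{h^p}+J_+(f)\sim\|f\|_{L^p}+J_+(f)\sim\|Gf\|_p+J_+(f).
\end{equation}
Thus each of (a) and (b) is equivalent to the inequality
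\begin{equation}\label{4.4}
J(f)\ls\|f\|_\A\quad\text{for all distributions }f.
\end{equation}
Trivially, each of them implies \eqref{4.4} for every $p>0$.

\emph{Step 2: \eqref{V} implies \eqref{4.4}.} Let $j\ge0$ and $x\in\cx$. Write
$$S_{-j}(x,\cdot)=\int S_0(z,\cdot)S_{-j}(x,\cdot)\,d\mu(z).$$
Since $1+2^{-j}d(x,z)\le[1+2^{-j}d(x,y)][1+d(y,z)]$, the integrand belongs to $C_L[V_1(z)]^{-1}K_{-j}^L(x,z)\ct_0(z)$ for every $L$. As in Lemma \ref{l3.1}, it is continuous in $z$ with values in $\cg_0(\beta,\gamma)$, and its norm decays faster than any power of $\varrho(z)$. Applying $f$, we get
$$|S_{-j}f(x)|\ls\int K_{-j}^L(x,z)Gf(z)\,d\mu(z)\sim\int K_{-j}^L(x,z)E_j(Gf)(z)\,d\mu(z).$$
We now use the maximal function device of \cite{fj}. The function $E_j(Gf)$ is constant on the cube of $\cq_j$ containing $z$, so doubling gives
$$E_j(Gf)(z)\ls[1+2^{-j}d(x,z)]^{n/a}\cm_a(E_j(Gf))(x).$$
Taking $L>n+n/a$, we obtain $|S_{-j}f|\ls\cm_a(E_j(Gf))$. By \eqref{1.2}, \eqref{V}, \eqref{4.1} and \eqref{4.3},
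$$\|\{2^{ks}D_kf\}_{k\le0}\|_Y\ls\|\{2^{-js}S_{-j}f\}_{j\ge0}\|_Y\ls\|Gf\|_p\ls\|f\|_\A.$$

\emph{Step 3: \eqref{4.4} implies \eqref{V}, for every $p>0$.} By Lemma \ref{l2.3}, we may assume that $p<1$. We have $S_{-j}f=S_0f-\sum_{i=0}^{j-1}D_{-i}f$. Since $s>0$ and $\|\cdot\|_Y^a$ is subadditive, \eqref{4.4} yields
\begin{equation}\label{4.5}
\|\{2^{-js}S_{-j}f\}_{j\ge0}\|_Y\ls\|S_0f\|_p+J(f)\ls\|f\|_\A.
\end{equation}

It suffices to prove \eqref{V} for $g=\sum_{Q\in\cf}\nu_Q\chi_Q/\mu(Q)$, where $\cf\subset\cq_0$ is finite and $\nu_Q>0$. Take $c_Q$ from Lemma \ref{l2.1}. Let $\phi_Q$ be the multiple of $(1-d(\cdot,z_Q))_+$ with integral $1$. Its supremum and its Lipschitz constant are $\ls1/\mu(Q)$. The cancellation of $D_k$ therefore gives $|\Delta_k\phi_Q|\ls2^{-k}K_0(z_Q,\cdot)$ for $k\ge0$. For any signs $\varepsilon_Q$, put $f\equiv\sum_Q\varepsilon_Qc_Q\phi_Q$. Since $s<1$, we have, for large $L$,
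\begin{equation}\label{4.6}
\|f\|_\A^p\ls\Big\|\sum_Qc_QK_0^L(z_Q,\cdot)\Big\|_p^p\ls\sum_Qc_Q^p\,\mu(Q)^{1-p}\ls\|g\|_p^p.
\end{equation}

For complex numbers $\lambda_Q$, the mean of $|\sum_Q\varepsilon_Q\lambda_Q|^a$ over all signs is at least $\frac12\max_Q|\lambda_Q|^a$. Raise \eqref{4.5} to the power $a$, average over the signs, and use Minkowski's inequality with the exponents $p/a$ and $q/a$. With \eqref{4.6}, this gives
\begin{equation}\label{4.7}
\|\{2^{-js}g_j\}_{j\ge0}\|_Y\ls\|g\|_p,\quad\text{where }g_j\equiv\max_{Q\in\cf}c_Q|S_{-j}\phi_Q|.
\end{equation}

Let $R\in\cq_j$ with $\int_Rg\,d\mu>0$, and choose $Q\subset R$ with $c_Q\ge\int_Rg\,d\mu$. The function $\psi\equiv S_{-j}\phi_Q$ has integral $1$, and $|\psi|\ls K_{-j}(z_R,\cdot)\ls1/\mu(R)$. Hence $\int_B|\psi|\,d\mu\ge1/2$ for $B\equiv B(z_R,\lambda2^j)$, where $\lambda$ is a large constant. It follows that $\int_B|\psi|^a\,d\mu\gs\mu(R)^{1-a}$, and so
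$$\cm_ag_j\gs c_Q/\mu(R)\ge E_jg\quad\text{on }R.$$
Now \eqref{V} follows from \eqref{1.2} and \eqref{4.7}. This completes the proof of Theorem \ref{t1.2}.
\end{proof}

\section{Optimality of the lower bound on $p$}\label{s5}

In this section $\cx$ is an RD-space with more than one point; the latter is automatic in Theorem \ref{t1.4}, where $n_0>0$. Then $V_\rho(y)\ls(\rho/r)^\kappa V_r(y)$ for $0<\rho\le r\le1$.

\begin{lem}\label{l5.1}
There is $c>0$ with the following property. Let $y\in\cx$ and $0<2\rho\le r\le1$. Given fewer than $c(r/\rho)^\kappa$ real bounded measurable functions, there is a real function $f$, orthogonal to all of them, such that

{\rm(i)} $f=0$ outside $B(y,r)$, $|f|\le1$, and $f$ is $(2/\rho)$-Lipschitz;

{\rm(ii)} $|f|\ge1/2$ on a set of measure $\gs(\rho/r)^nV_r(y)$.
\end{lem}

\begin{proof}
Let $\{z_l\}$ be a maximal $2\rho$-separated subset of $B(y,r/2)$. The balls $B(z_l,2\rho)$ cover $B(y,r/2)$, and each has measure $\ls(\rho/r)^\kappa V_{r/2}(y)$. So there are at least $c(r/\rho)^\kappa$ points $z_l$. The functions $(1-d(\cdot,z_l)/\rho)_+$ are nonzero on disjoint sets, and some nontrivial real combination of them is orthogonal to the given functions. Normalize it so that its largest coefficient has modulus $1$. Then (i) is clear, and (ii) holds on one of the balls $B(z_l,\rho/2)$.
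\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
We have $n_0(1/p-1)>1+s$. So there are $\varepsilon>0$, points $y_m$ and radii $r_m=2^{-k_m}$, $m\ge1$, with $k_m\ge m$ as large as we please, such that
$$\Big[\frac{V_1(y_m)}{V_{r_m}(y_m)}\Big]^{1/p-1}\ge r_m^{-1-s-\varepsilon},\qquad r_m^{\varepsilon/2}\le4^{-m}.$$
Put $\eta\equiv\varepsilon/[2(1+s+n)]$ and $\rho_m\equiv r_m^{1+\eta}$.

Let $\phi_{k,i}$ and $P_k$ be as in \eqref{3.2}. Only $O(k_m)$ of the functions $\phi_{k,i}$ with $-1\le k\le k_m$ are not identically zero on $B(y_m,r_m)$, whereas $(r_m/\rho_m)^\kappa=2^{\eta\kappa k_m}$. We may therefore choose $f_m$ inductively by Lemma \ref{l5.1}, with data $y_m,r_m,\rho_m$, orthogonal to all these $\phi_{k,i}$ and to $f_1,\dots,f_{m-1}$. Then $\int f_m\,d\mu=0$, and $P_kf_m=0$ for $-1\le k\le k_m$.

The same lemma, with $r=1$ and a fixed small $\rho$, gives uniformly Lipschitz functions $g_m$ that vanish outside $B(y_m,1)$ and satisfy $|g_m|\le1$, $\int g_m\,d\mu=0$ and $\|g_m\|_p^p\gs V_1(y_m)$. Define $S_k\equiv P_k$ for $k\ne-1$, and
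$$S_{-1}(x,y)\equiv P_{-1}(x,y)+\sum_{m\ge1}2^{-m}\,\frac{g_m(x)\,\rho_mf_m(y)}{V_1(y_m)}.$$
Each fraction vanishes for $d(x,y)\ge2$, has integral zero in each variable, and satisfies (i), (ii) and (iii) of Definition \ref{d3.1} uniformly in $m$. So $\{S_k\}$ is an approximation of the identity with bounded support.

We have $S_0f_m=0$, and $D_kf_m=0$ for $1\le k\le k_m$. For $k>k_m$,
$$|D_kf_m|\ls\min\{1,2^{-k}/\rho_m\}\chi_{B(y_m,5r_m)}.$$
Hence $\|f_m\|_\A\ls\rho_m^{-s}V_{r_m}(y_m)^{1/p}$ for every $q$ and both choices of $A$. On the other hand, the functions $f_m$ are mutually orthogonal, so
$$D_0f_m=-S_{-1}f_m=-2^{-m}\rho_m\|f_m\|_2^2\,g_m/V_1(y_m),$$
and $\|f_m\|_2^2\gs r_m^{\eta n}V_{r_m}(y_m)$. Since $J(f_m)\ge\|D_0f_m\|_p$, we conclude that
$$\frac{J(f_m)}{\|f_m\|_\A}\gs2^{-m}\rho_m^{1+s}r_m^{\eta n}\Big[\frac{V_1(y_m)}{V_{r_m}(y_m)}\Big]^{1/p-1}\ge2^{-m}r_m^{-\varepsilon/2}\ge2^m.$$
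Thus \eqref{4.4} fails, and so do (a) and (b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{awyy} R. Alvarado, F. Wang, D. Yang and W. Yuan, Pointwise characterization of Besov and Triebel-Lizorkin spaces on spaces of homogeneous type, arXiv:2201.10196.

\bibitem{fj} M. Frazier and B. Jawerth, A discrete transform and decompositions of distribution spaces, J. Funct. Anal. 93 (1990), 34--170.

\bibitem{gly} L. Grafakos, L. Liu and D. Yang, Vector-valued singular integrals and maximal functions on spaces of homogeneous type, Math. Scand. 104 (2009), 296--310.

\bibitem{hmy} Y. Han, D. M\"uller and D. Yang, A theory of Besov and Triebel-Lizorkin spaces on metric measure spaces modeled on Carnot-Carath\'eodory spaces, Abstr. Appl. Anal. 2008, Art. ID 893409.

\bibitem{hk} T. Hyt\"onen and A. Kairema, Systems of dyadic cubes in a doubling metric space, Colloq. Math. 126 (2012), 1--33.

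\bibitem{kyz} P. Koskela, D. Yang and Y. Zhou, A characterization of Haj\l asz-Sobolev and Triebel-Lizorkin spaces via grand Littlewood-Paley functions, J. Funct. Anal. 258 (2010), 2637--2661.

\bibitem{ms} R. A. Mac\'ias and C. Segovia, Lipschitz functions on spaces of homogeneous type, Adv. Math. 33 (1979), 257--270.

\bibitem{mw} B. Muckenhoupt and R. L. Wheeden, Some weighted weak-type inequalities for the Hardy-Littlewood maximal function and the Hilbert transform, Indiana Univ. Math. J. 26 (1977), 801--816.

\bibitem{r} V. S. Rychkov, On a theorem of Bui, Paluszy\'nski, and Taibleson, Proc. Steklov Inst. Math. 227 (1999), 280--292.

\bibitem{st} D. D. Sleator and R. E. Tarjan, A data structure for dynamic trees, J. Comput. System Sci. 26 (1983), 362--391.

\bibitem{t92} H. Triebel, Theory of Function Spaces II, Birkh\"auser, Basel, 1992.

\bibitem{u} A. Uchiyama, A maximal function characterization of $H^p$ on the space of homogeneous type, Trans. Amer. Math. Soc. 262 (1980), 579--592.

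\bibitem{whhy} F. Wang, Y. Han, Z. He and D. Yang, Besov and Triebel-Lizorkin spaces on spaces of homogeneous type with applications to boundedness of Calder\'on-Zygmund operators, arXiv:2012.13035.

\bibitem{yz} D. Yang and Y. Zhou, New properties of Besov and Triebel-Lizorkin spaces on RD-spaces, Manuscripta Math. 134 (2011), 59--90; arXiv:0903.4583.

\end{thebibliography}

\end{document}
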